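# A short proof that rotated Schur-positive sets are Schur-positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elizalde and Roichman proved that if $A\subseteq S_{n-1}$ is Schur-positive, then so is its set $AC_n\subseteq S_n$ of horizontal rotations, and $Q(AC_n)=s_1Q(A)$. Their proof uses the Robinson–Schensted correspondence and a jeu-de-taquin straightening algorithm. We prove the identity in a few lines from the definition of $Q$: cut a permutation into increasing pieces, rotate the pieces until the letter $n$ comes last, and delete it. The same argument shows that the identity holds if and only if $Q(A)$ is cyclic quasisymmetric.

## 1. Introduction

We write permutations as words, and $\operatorname{Des}(\pi)=\{j:\pi_j>\pi_{j+1}\}$. For $D\subseteq[n-1]$ and $B\subseteq S_n$, put
$$
F_{n,D}=\sum_{\substack{i_1\le\dots\le i_n\\ i_j<i_{j+1}\text{ if }j\in D}}x_{i_1}\cdots x_{i_n},
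\qquad
Q(B)=\sum_{\pi\in B}F_{n,\operatorname{Des}(\pi)} .
$$
The set $B$ is *Schur-positive* if $Q(B)$ is symmetric and is a nonnegative combination of Schur functions $s_\lambda$. Recall that $s_1=x_1+x_2+\cdots$.

Let $n\ge2$ and $A\subseteq S_{n-1}$. The set $AC_n\subseteq S_n$ of *horizontal rotations* consists of all rotations of the words $\sigma n$ with $\sigma\in A$. That is,
$$
AC_n=\{\,p\,n\,q\;:\;qp\in A\,\},\tag{1}
$$
where $p$ and $q$ are possibly empty words and juxtaposition is concatenation.

**Theorem 1** (Elizalde–Roichman [7, Theorem 2.1]). *If $A\subseteq S_{n-1}$ is Schur-positive, then $AC_n$ is Schur-positive and*
$$
Q(AC_n)=s_1\,Q(A).\tag{2}
$$

### Previous work

The case of inverse descent classes was proved in [6, Theorem 7.1]. The general proof in [7] has four steps:

1. Show that $Q(AC_n)$ depends only on $Q(A)$.
2. Use this and Robinson–Schensted to reduce to inverse reading words of standard tableaux of one shape.
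3. Construct a straightening algorithm for rotated tableaux, and prove in three lemmas that it is a descent-preserving bijection onto the standard tableaux of a skew shape.
4. Apply Gessel's expansion of skew Schur functions.

This is the only proof I know of in the literature. Bloom, Elizalde and Roichman [4] later showed that $AC_n$ is cyclic Schur-positive, using Theorem 1 as an input. The cyclic descents on tableaux that arise in [7] were extended to all skew shapes other than connected ribbons in [2].

A second proof can be assembled from the theory of cyclic quasisymmetric functions of Adin, Gessel, Reiner and Roichman [1]. The shuffle product formula, cyclic or ordinary, gives (2) when $A$ consists of the rotations of one word. By the basis theorem of [1], the span of these functions $Q(A)$ and $s_{n-1}$ contains all symmetric functions of degree $n-1$. It then remains to check the case $A=\{\mathrm{id}\}$ and to show that $Q(AC_n)$ depends linearly on $Q(A)$.

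### What is new

Section 2 proves (2) directly from the definitions, by one bijection whose inverse is evident. It uses no tableaux, shuffle formula, basis theorem or reduction to special sets. The positivity assertion then follows from the one-box Pieri rule, as it does in [7].

The bijection gives a formula for $Q(AC_n)$ for every set $A$, equation (4) below. Section 3, which is not needed for Theorem 1, uses this formula to determine exactly when (2) holds and to track the position of $n$. To my knowledge, the proof, the formula in the form (4), and the "only if" part of Theorem 2 are new. The "if" part can also be obtained from [1] by the route just described.

Two ingredients are familiar. Reading the coefficients of $Q(B)$ as counting factorizations into increasing words is classical [8, 9], and is used in this setting in [3]. Opening a cyclic word at its largest letter and deleting that letter is used in [5] to study cyclic shuffles.

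## 2. Proof of Theorem 1

Fix $m\ge1$, and write $Q_B(x_1,\dots,x_m)$ for $Q(B)$ with all later variables set to $0$. A *cutting of $B$* is an $m$-tuple $(w_1,\dots,w_m)$ of increasing, possibly empty words whose concatenation $w_1\cdots w_m$ lies in $B$. Its *weight* is $x_1^{|w_1|}\cdots x_m^{|w_m|}$. The definition of $Q(B)$ says that
$$
Q_B(x_1,\dots,x_m)=\text{the total weight of the cuttings of }B.\tag{3}
$$
Indeed, a sequence $1\le i_1\le\dots\le i_n\le m$ cuts $\pi$ into $m$ consecutive pieces, with $\pi_j$ in piece $i_j$. The condition that $i_j<i_{j+1}$ at each descent says precisely that every piece is increasing.

Now let $A\subseteq S_{n-1}$ be arbitrary. In a cutting of $AC_n$, the largest letter $n$ must end its piece. Fix $i\in[m]$. On the cuttings of $AC_n$ with $n$ in piece $i$, define the map
$$
(w_1,\dots,w_{i-1},\;u\,n,\;w_{i+1},\dots,w_m)\;\longmapsto\;(w_{i+1},\dots,w_m,\;w_1,\dots,w_{i-1},\;u).
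$$
By (1), the left tuple concatenates to a member of $AC_n$ if and only if the right tuple concatenates to a member of $A$. Also, $un$ is increasing if and only if $u$ is. So the map is a bijection onto the set of all cuttings of $A$.

The weight of the left tuple is $x_i$ times the weight of the right tuple evaluated at $(x_{i+1},\dots,x_m,x_1,\dots,x_i)$. Summing over all cuttings and all $i$ gives
$$
\boxed{\;Q_{AC_n}(x_1,\dots,x_m)=\sum_{i=1}^m x_i\;Q_A(x_{i+1},\dots,x_m,x_1,\dots,x_i).\;}\tag{4}
$$

If $Q(A)$ is symmetric, the right side equals $(x_1+\dots+x_m)\,Q_A(x_1,\dots,x_m)$. Since $m$ is arbitrary, this proves (2).

Finally, Pieri's rule [10, Theorem 7.15.7] states that $s_1s_\lambda=\sum_\mu s_\mu$, summed over the partitions $\mu$ obtained by adding one box to $\lambda$. So if $Q(A)$ is Schur-positive, then so is $Q(AC_n)=s_1Q(A)$. ∎

**Example.** Let $A=\{132\}$ and $m=2$. The only cutting of $A$ is $(13,2)$, so $Q_A(x_1,x_2)=x_1^2x_2$. The cuttings of $AC_4=\{1324,3241,2413,4132\}$ are $(24,13)$, with $i=1$, and $(13,24)$, with $i=2$. Each maps to $(13,2)$, and (4) reads
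$$
2x_1^2x_2^2=x_1\cdot x_2^2x_1+x_2\cdot x_1^2x_2 .
$$

**Remarks.** The proof applies unchanged to multisets, with $p\,n\,q$ given the multiplicity of $qp$ in $A$.

It also gives the character form of the theorem [7, Theorem 2.3]. If $Q(A)=\operatorname{ch}(\chi)$ for a character $\chi$ of $S_{n-1}$, then $Q(AC_n)=\operatorname{ch}(\chi\uparrow^{S_n})$, because $\operatorname{ch}(\chi\uparrow^{S_n})=s_1\operatorname{ch}(\chi)$ by [10, Proposition 7.18.2].

## 3. Two further consequences

### The exact hypothesis

Call a quasisymmetric function $f$ *cyclic* if
$$
f(x_1,x_2,\dots,x_m)=f(x_2,\dots,x_m,x_1)\quad\text{for every }m\ge1 .
$$
By quasisymmetry, the coefficient of a monomial in $f$ depends only on its sequence of nonzero exponents. So $f$ is cyclic exactly when this coefficient is unchanged by cyclic shifts of that sequence. This is the definition of a cyclic quasisymmetric function in [1].

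Elizalde and Roichman observed that (2) fails for some sets [7, Remark 2.2]. Formula (4) identifies them.

**Theorem 2.** *Let $A\subseteq S_{n-1}$ be arbitrary. Then $Q(AC_n)=s_1Q(A)$ if and only if $Q(A)$ is cyclic.*

*Proof.* If $Q(A)$ is cyclic, then (4) gives (2) as before.

For the converse, note that the right side of (4) is the sum of the images of $x_mQ_A(x_1,\dots,x_m)$ under all $m$ cyclic shifts of the variables. Hence $Q(AC_n)$ is always cyclic. If (2) holds, it follows that
$$
(x_1+\dots+x_m)\,Q_A(x_1,\dots,x_m)=(x_1+\dots+x_m)\,Q_A(x_2,\dots,x_m,x_1).
$$
Cancelling the common factor shows that $Q(A)$ is cyclic. ∎

This hypothesis is strictly weaker than symmetry. Let $A=\{43512\}C_6$, the set of six rotations of $435126$. The proof above shows that $Q(A)$ is cyclic, so $Q(AC_7)=s_1Q(A)$. The cuttings of $A$ into three pieces are the three cyclic shifts of $(4,35,126)$. Thus
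$$
Q_A(x_1,x_2,x_3)=x_1x_2^2x_3^3+x_1^2x_2^3x_3+x_1^3x_2x_3^2,
$$
which is not symmetric.

### The position of $n$

The bijection in [7] also records the position of $n$, and our argument gives the same refinement. For $1\le k\le n$, let
$$
R_k=\{p\,n\,q: qp\in A,\ |p|=k-1\},\qquad I_k=\{p\,n\,q: pq\in A,\ |p|=k-1\}.
$$
In $R_k$ the letter $n$ is rotated into position $k$. In $I_k$ it is inserted there.

**Proposition 3.** *If $Q(A)$ is cyclic, and in particular if it is symmetric, then $Q(R_k)=Q(I_k)$ for every $k$.*

*Proof.* Fix $m$ and $i\in[m]$, and consider cuttings with $n$ in piece $i$. For $\bigcup_kR_k=AC_n$, their total weight is $x_iQ_A(x_1,\dots,x_m)$, by the bijection of Section 2 and the hypothesis. For $\bigcup_kI_k$ the total weight is the same, as one sees by deleting $n$ without rotating.

In both cases $n$ is in position $|w_1|+\dots+|w_i|$, which is the degree of the weight in $x_1,\dots,x_i$. Take the terms for which this degree is $k$, and sum over $i$. ∎

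To compare this with [7], suppose that $Q(A)=s_\lambda$. The functions $F_{n-1,D}$ are linearly independent, and $s_\lambda=\sum_TF_{n-1,\operatorname{Des}(T)}$, summed over standard tableaux of shape $\lambda$ [10, Proposition 7.19.1 and Theorem 7.19.7]. Here $j\in\operatorname{Des}(T)$ if $j+1$ lies in a lower row than $j$. So descent sets have the same distribution on $A$ as on these tableaux.

Inserting $n$ in position $k$ changes a descent set $D$ into
$$
\{d\in D:d<k-1\}\;\cup\;\bigl(\{k\}\cap[n-1]\bigr)\;\cup\;\{d+1:d\in D,\ d\ge k\}.
$$
The descent set of $T$ changes in the same way when we add $1$ to all entries $\ge k$ and place $k$ in a new, disconnected box to the northeast. By Proposition 3, descent sets therefore have the same distribution on $R_k$ as on the standard tableaux of this enlarged shape with $k$ in the new box.

This is the equidistribution that the straightening algorithm of [7] establishes. That algorithm also provides an explicit cyclic action on the tableaux, which is not part of Theorem 1 and which we do not construct.
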